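\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tcl}{\textnormal{tcl}}
\newcommand{\Grid}{\textnormal{\textsc{Grid}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\dt}{\,\mathrm{d}t}

\title{A Short Proof of Tight Bounds for Sandpile Transience on the Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transience class of an Abelian sandpile is the largest number of grains that
can be added to the empty configuration without making it recurrent. Durfee,
Fahrbach, Gao, and Xiao proved that on the $d$-dimensional grid of side $n$ it is
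$\Omega(n^{3d-2})$ and $O(n^{3d-2}\log^{d+2} n)$. We give a short, self-contained
proof of their theorem, using a continuous-time random walk and the sine
eigenvectors of a path. The proof also closes the gap between the two bounds. The
transience class is $\Theta(n^4\log n)$ for the $n\times n$ grid and
$\Theta(n^{3d-2})$ in every dimension $d\ge 3$.
\end{abstract}

\section{Introduction}

Bak, Tang, and Wiesenfeld~\cite{BTW87} introduced sandpiles as an example of
\emph{self-organized criticality}, the tendency of some slowly driven systems to
reach a critical state with no tuning of parameters. In Dhar's \emph{Abelian
sandpile model}~\cite{Dhar90}, grains are dropped one at a time on the vertices
of a graph. A vertex with at least as many grains as incident edges
\emph{topples}, passing one grain along each edge, and grains that reach a
designated sink are lost. The system first passes through \emph{transient}
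configurations, which it can never revisit, and then stays among the
\emph{recurrent} ones, which support its steady state.

\begin{question}
If an adversary decides where each grain falls, for how long can the
configuration be kept transient?
\end{question}

\noindent
This length of time is the \emph{transience class} of the graph.

\subsection{Results}

For the $n\times n$ grid with its boundary wired to the sink, Babai and
Gorodezky~\cite{BG07} obtained the first polynomial bound, $O(n^{30})$. Choure and
Vishwanathan~\cite{CV12a} recast the problem in terms of electrical potentials
and proved the bounds $O(n^7)$ and $\Omega(n^3)$. They later lowered the first to
$O(n^7/\log n)$~\cite{CV12b}. Durfee, Fahrbach, Gao, and Xiao~\cite{DFGX18} found
the correct exponent by proving $O(n^4\log^4 n)$ and $\Omega(n^4)$, and more
generally $O(n^{3d-2}\log^{d+2}n)$ and $\Omega(n^{3d-2})$ in each dimension
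$d\ge2$. We know of no later improvement or simplification. We prove the following
statements, which contain all of these bounds.

\begin{theorem}\label{thm:upper}
The $n\times n$ grid has transience class $O(n^4\log n)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
The $n\times n$ grid has transience class $\Omega(n^4\log n)$.
\end{theorem}

\begin{theorem}\label{thm:higher}
For each fixed $d\ge3$, the $d$-dimensional grid of side $n$ has transience class
$\Theta(n^{3d-2})$.
\end{theorem}

\noindent
Theorem~\ref{thm:lower} shows that the bound $O(n^4)$, proposed in~\cite{CV12a}
and recorded as a conjecture in~\cite{DFGX18}, fails by a logarithmic factor. The
lower bounds are attained by dropping every grain on one corner.

\subsection{Techniques}

We keep two ideas from earlier work. The first is the reduction of Choure and
Vishwanathan~\cite{CV12a} from sandpiles to potentials, which we reprove in
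Appendix~\ref{app:reduction}. The second is the idea of Durfee et
al.~\cite{DFGX18} of splitting a walk on the grid into one-dimensional walks.

Most of the work in~\cite{DFGX18} goes into counting one-dimensional walks between
two barriers and controlling how their steps interleave. We run the walk in
continuous time, where its coordinates are exactly independent. The upper bound
then follows from the inequality $|\sin kx|\le k|\sin x|$, which compares every
eigenvector of the path with the first one. The lower bound follows from one
cofactor of a tridiagonal matrix. We also normalize potentials by current instead
of voltage, which makes them symmetric. As a result we need no effective
resistance estimates, reflection arguments, binomial or Chernoff bounds, or parity
cases, and each lemma covers all dimensions at once.

The analytic tools are classical. Comparing a heat kernel with the first
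eigenfunction is the theme of intrinsic ultracontractivity~\cite{DS84}. Diaconis,
Houston-Edwards, and Saloff-Coste~\cite{DHS21} use Harnack inequalities to obtain
estimates of this kind on a large class of discrete domains that includes boxes.
The cofactor computation is the one behind the theorem of Karlin and
McGregor~\cite{KM59}, often attributed to Keilson, that a birth-and-death passage
time is a sum of independent exponentials (see~\cite{Fill09}). We use none of
these results as a black box. The only fact about sandpiles that we assume is the
Abelian property.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge2$ is fixed, $n\ge2$, and $N=n+1$. Implied constants depend only
on $d$. We write $\one$ for the all-ones vector, and inequalities between vectors
are entrywise.

\subsection{Abelian Sandpile Model}

The non-sink vertices of $\Grid_{n,d}$ form the set $V=\{1,\dots,n\}^d$, with the
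usual nearest-neighbor edges. Boundary vertices receive edges to the sink until
every vertex of $V$ has degree $2d$. Let $B$ be the adjacency matrix of the graph
induced on $V$, and let $L=2dI-B$.

A \emph{configuration} is a vector $\sigma\in\mathbb{Z}_{\ge0}^V$. A vertex $v$
may topple when $\sigma(v)\ge 2d$, and this subtracts column $v$ of $L$ from
$\sigma$. A configuration is \emph{stable} if no vertex may topple. The
\emph{Abelian property}~\cite{Dhar90,HLMPPW08} says that if we add finitely many
grains to a configuration and topple for as long as possible, then we reach a
stable configuration that does not depend on the order of the additions and
topplings. A stable configuration is \emph{recurrent} if adding some nonempty
collection of grains and stabilizing leads back to it. Otherwise it is
\emph{transient}.

\begin{definition}
The \emph{transience class} $\tcl(\Grid_{n,d})$ is the largest $M$ such that some
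placement of $M$ grains on the empty configuration stabilizes to a transient
configuration.
\end{definition}

\subsection{Random Walks in Continuous Time}

Let $A$ be the $n\times n$ matrix with $2$ on the diagonal, $-1$ next to the
diagonal, and $0$ elsewhere. With $\theta=\pi/N$, its eigenvectors and eigenvalues
are
\[
  \psi_k(i)=\sin(ki\theta),\qquad \lambda_k=4\sin^2(k\theta/2),\qquad 1\le k\le n.
\]
The $\psi_k$ are orthogonal and have squared norm $N/2$. Since
$2x/\pi\le\sin x\le x$ on $[0,\pi/2]$, and $|\sin kx|\le k|\sin x|$ by induction
on $k$, we have
\begin{equation}\label{eq:basic}
  \frac{4k^2}{N^2}\le\lambda_k\le\frac{\pi^2k^2}{N^2},\qquad
  |\psi_k(i)|\le k\,\psi_1(i),\qquad \psi_1(i)\ge\frac2N .
\end{equation}
The matrix $p_t=e^{-tA}$ is the transition matrix of a walk on $\{1,\dots,n\}$
that jumps in each direction at rate $1$ and is killed on reaching $0$ or $N$. Its
entries are nonnegative and are given by
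\begin{equation}\label{eq:heat}
  p_t(i,j)=\frac2N\sum_{k=1}^n e^{-\lambda_kt}\,\psi_k(i)\psi_k(j).
\end{equation}

The matrix $L$ is the sum of $d$ commuting copies of $A$, one acting on each
coordinate. Hence $e^{-tL}(u,v)=\prod_{r=1}^d p_t(u_r,v_r)$. Also, for each
$\kk\in\{1,\dots,n\}^d$, the function $v\mapsto\prod_r\psi_{k_r}(v_r)$ is an
eigenvector of $L$ with eigenvalue $\sum_r\lambda_{k_r}>0$, and these functions
form a basis. We denote the first of them by
\[
  \varphi(v)=\prod_{r=1}^d\psi_1(v_r).
\]

\subsection{Electrical Networks}

Let $g=L^{-1}$ and $h=g\one$. If the edges are unit resistors, the sink is
grounded, and a unit current enters at $v$, then $g(u,v)=g(v,u)$ is the
\emph{potential} at $u$, and $h(v)=\sum_u g(u,v)$ is the \emph{potential sum}.
Since $L$ is positive definite,
\begin{equation}\label{eq:green}
  g(u,v)=\int_0^\infty e^{-tL}(u,v)\dt=\int_0^\infty\prod_{r=1}^d p_t(u_r,v_r)\dt .
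\end{equation}
Every entry of $g$ is positive, because $e^{-tL}=e^{-2dt}\sum_{m\ge0} t^mB^m/m!$
and the grid is connected.

The next theorem is the reduction of Choure and Vishwanathan in the form that we
need. Their upper bound comes from linear programming duality. The idea of
matching it from below, using the fact that the empty vertices form an independent
set, is also theirs. A direct proof is in Appendix~\ref{app:reduction}.

\begin{theorem}[cf.~\cite{CV12a}]\label{thm:reduction}
We have
\[
  \frac{1}{2d+1}\max_{u,v\in V}\frac{h(v)}{g(u,v)}-1
  \;\le\;\tcl(\Grid_{n,d})\;\le\;
  (2d-1)\max_{u,v\in V}\frac{h(v)}{g(u,v)} .
\]
\end{theorem}

\section{Upper Bounding the Transience Class}\label{sec:upper}

We bound $h(v)$ from above and $g(u,v)$ from below, both by multiples of
$\varphi(v)$. The dependence on $v$ then cancels in the ratio, so we never have to
locate the worst pair of vertices.

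\subsection{Upper Bounding the Potential Sum}

\begin{lemma}\label{lem:sum}
For every $v\in V$, we have
$h(v)=O\big(n^2\,\varphi(v)\sum_{m=1}^n m^{d-3}\big)$.
\end{lemma}

\begin{proof}
We first expand $\one$ in one dimension. Since $A\one$ is the indicator of
$\{1,n\}$,
\[
  \lambda_k\langle\psi_k,\one\rangle=\langle\psi_k,A\one\rangle
  =\psi_k(1)+\psi_k(n)=\big(1-(-1)^k\big)\sin k\theta .
\]
Thus $\one=\sum_{k\text{ odd}}c_k\psi_k$, where $c_k=\frac2N\cot(k\theta/2)$.
Multiplying $d$ copies of this expansion and applying $L^{-1}$ gives
\begin{equation}\label{eq:h}
  h(v)=\sum_{k_1,\dots,k_d\text{ odd}}
  \frac{\prod_{r=1}^d c_{k_r}\psi_{k_r}(v_r)}{\lambda_{k_1}+\dots+\lambda_{k_d}} .
\end{equation}
From $\cot x\le1/x$ we get $0<c_k\le 4/(\pi k)$. By~\eqref{eq:basic}, every
numerator in~\eqref{eq:h} therefore has absolute value at most
$(4/\pi)^d\varphi(v)$. At most $dm^{d-1}$ indices $\kk$ have largest coordinate
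$m$, and for each of them the denominator is at least $4m^2/N^2$. Summing over $m$
proves the lemma.
\end{proof}

\subsection{Lower Bounding the Minimum Potential}

From time $N^2$ on, the first term of~\eqref{eq:heat} dominates the others. We
prove this in Section~\ref{sec:path}, in the following form.

\begin{lemma}\label{lem:late}
For all $t\ge N^2$ and $1\le i,j\le n$, we have
$p_t(i,j)\ge N^{-1}e^{-\lambda_1t}\,\psi_1(i)\psi_1(j)$.
\end{lemma}

\begin{lemma}\label{lem:min}
For all $u,v\in V$, we have $g(u,v)=\Omega\big(n^{2-2d}\varphi(v)\big)$.
\end{lemma}

\begin{proof}
The integrand in~\eqref{eq:green} is nonnegative, so we may keep only the interval
$N^2\le t\le2N^2$, on which $\lambda_1t\le2\pi^2$. Lemma~\ref{lem:late} gives
\[
  g(u,v)\ge N^2\cdot N^{-d}e^{-2\pi^2d}\,\varphi(u)\varphi(v),
\]
and $\varphi(u)\ge(2/N)^d$ by~\eqref{eq:basic}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

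\begin{proof}
Divide the bound of Lemma~\ref{lem:sum} by that of Lemma~\ref{lem:min} and apply
Theorem~\ref{thm:reduction}. For every $d\ge2$ we obtain
\begin{equation}\label{eq:upper}
  \tcl(\Grid_{n,d})=O\Big(n^{2d}\sum_{m=1}^n m^{d-3}\Big).
\end{equation}
For $d=2$ this is $O(n^4\log n)$.
\end{proof}

\section{Lower Bounding the Transience Class}\label{sec:lower}

We evaluate the ratio in Theorem~\ref{thm:reduction} at the opposite corners
$a=(1,\dots,1)$ and $b=(n,\dots,n)$. The potential between them is controlled by a
second one-dimensional fact, also proved in Section~\ref{sec:path}.

\begin{lemma}\label{lem:density}
The function $f(t)=Np_t(1,n)$ is a probability density on $[0,\infty)$, and
$f(t)\le\lambda_1$ for all $t$.
\end{lemma}

\begin{lemma}\label{lem:corner}
We have $g(a,b)\le\pi^{2d-2}N^{2-3d}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:green} and Lemma~\ref{lem:density},
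$g(a,b)=N^{-d}\int_0^\infty f(t)^d\dt\le N^{-d}\lambda_1^{d-1}$. Now use
$\lambda_1\le\pi^2/N^2$.
\end{proof}

The first part of the next lemma is enough to recover the lower bounds
of~\cite{DFGX18}. The second part supplies the extra logarithm in the plane.

\begin{lemma}\label{lem:cornersum}
We have $h(a)\ge1/(2d)$. If $d=2$, then $h(a)=\Omega(\log n)$.
\end{lemma}

\begin{proof}
Since $h\ge0$, we have $2d\,h(a)\ge(Lh)(a)=1$. Now let $d=2$. The quantity
$c_k\psi_k(1)=\frac4N\cos^2(k\theta/2)$ is nonnegative for all $k$, and it is at
least $2/N$ when $k\le N/2$. So we may keep only the terms of~\eqref{eq:h} with
$k_2\le k_1\le N/2$. For each odd $k_1$ there are at least $k_1/2$ such terms, and
by~\eqref{eq:basic} each is at least $(2/N)^2\big/(2\pi^2k_1^2/N^2)=2/(\pi k_1)^2$.
Hence
\[
  h(a)\ge\frac1{\pi^2}\sum_{\substack{k_1\le N/2\\ k_1\text{ odd}}}\frac1{k_1}
  =\Omega(\log n).\qedhere
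\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Take $u=b$ and $v=a$ in Theorem~\ref{thm:reduction}. By Lemma~\ref{lem:corner},
for every $d\ge2$,
\begin{equation}\label{eq:lower}
  \tcl(\Grid_{n,d})+1=\Omega\big(n^{3d-2}\,h(a)\big).
\end{equation}
For $d=2$ this is $\Omega(n^4\log n)$ by Lemma~\ref{lem:cornersum}.
\end{proof}

\section{Random Walks on the Path}\label{sec:path}

It remains to prove the two one-dimensional lemmas.

\subsection{Lower Bounding the Transition Probabilities}

\begin{proof}[Proof of Lemma~\ref{lem:late}]
For $k\ge2$ and $t\ge N^2$, the bounds~\eqref{eq:basic} give
$(\lambda_k-\lambda_1)t\ge4k^2-\pi^2\ge3k$ and
$|\psi_k(i)\psi_k(j)|\le k^2\psi_1(i)\psi_1(j)$. So the $k$th term
of~\eqref{eq:heat} has absolute value at most $k^2e^{-3k}\le e^{-k}$ times the
first term. Since $\sum_{k\ge2}e^{-k}<1/2$, the whole sum is at least half of its
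first term.
\end{proof}

\subsection{Upper Bounding the End-to-End Probability}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Let $s\ge0$. Deleting the last row and first column of $A+sI$ leaves a triangular
matrix with $-1$ on its diagonal, so the corresponding cofactor is $1$. Also
$\det A=N$, since the leading principal minors of $A$ satisfy
$D_m=2D_{m-1}-D_{m-2}$ with $D_0=1$ and $D_1=2$. By Cramer's rule,
\[
  \int_0^\infty e^{-st}f(t)\dt=N\,(A+sI)^{-1}(1,n)=\frac{\det A}{\det(A+sI)}
  =\prod_{k=1}^n\frac{\lambda_k}{\lambda_k+s}.
\]
The right side is the Laplace transform of the convolution of the exponential
densities $\lambda_ke^{-\lambda_kt}$ for $1\le k\le n$. A continuous integrable
function is determined by its Laplace transform, so $f$ equals this convolution.
The first density is bounded by $\lambda_1$, and convolving with a probability
density preserves that bound.
\end{proof}

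\section{Higher Dimensions}

No step before~\eqref{eq:upper} or~\eqref{eq:lower} depended on the dimension
being two.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
For $d\ge3$ we have $\sum_{m=1}^n m^{d-3}\le n^{d-2}$, so~\eqref{eq:upper} gives
$O(n^{3d-2})$. Since $h(a)\ge1/(2d)$, the bound~\eqref{eq:lower} gives
$\Omega(n^{3d-2})$.
\end{proof}

\appendix
\section{Appendix for Section~\ref{sec:prelim}}\label{app:reduction}

Here we prove Theorem~\ref{thm:reduction}. We begin with a standard lemma, which
is a form of Dhar's burning argument~\cite{Dhar90}.

\begin{lemma}\label{lem:burn}
A stable configuration $\sigma$ is recurrent if and only if it is the result of
some sequence of additions and topplings, from any start, in which every vertex
topples. In that case no two adjacent vertices are both empty in $\sigma$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ returns to itself after a nonzero vector $\beta\ge0$ of
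grains is added, and let $w$ count the topplings at each vertex. Then $Lw=\beta$,
so $w=g\beta$ is positive everywhere and every vertex topples.

Conversely, suppose that every vertex topples on the way to $\sigma$, and order
the vertices by the times of their last topplings. After its last toppling, a
vertex $x$ receives a grain from each later neighbor and loses none. So
$\sigma(x)$ is at least the number of later neighbors of $x$. In particular, the
earlier of two adjacent vertices is nonempty. Now add to each vertex of $\sigma$
one grain for each of its edges to the sink, and topple every vertex once, in the
same order. When its turn comes, $x$ has gained a grain for each sink edge and
each earlier neighbor, so it holds at least $2d$ grains and may topple. At the end
every vertex has gained and lost $2d$ grains, and we are back at $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
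Suppose that a placement $\alpha$ of $M$ grains stabilizes to $\sigma$, and let
$w\ge0$ count the topplings. Then $\sigma=\alpha-Lw$, that is,
\begin{equation}\label{eq:odometer}
  g\alpha=g\sigma+w .
\end{equation}

If $\sigma$ is transient, then $w(v)=0$ for some $v$ by Lemma~\ref{lem:burn}.
Since $\sigma\le(2d-1)\one$, we get
\[
  M\min_{u\in V}g(u,v)\le(g\alpha)(v)=(g\sigma)(v)\le(2d-1)\,h(v),
\]
which is the upper bound.

For the lower bound, put $M=\tcl(\Grid_{n,d})+1$ grains on a single vertex $u$, so
that $\sigma$ is recurrent. By Lemma~\ref{lem:burn}, every vertex is nonempty or
has a nonempty neighbor. Hence $\one\le\sigma+B\sigma=(2d+1)\sigma-L\sigma$.
Applying the nonnegative matrix $g$ and using~\eqref{eq:odometer} gives
\[
  h\le(2d+1)\,g\sigma-\sigma\le(2d+1)\,g\alpha .
\]
At any vertex $v$ this reads $h(v)\le(2d+1)\,M\,g(u,v)$.
\end{proof}

\end{document}
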